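\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\epsilon}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\En}{\mathcal E}
\newcommand{\V}{\mathcal V}

\begin{document}

\title{Rotating magnetic stars up to the virial limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study rigidly rotating gaseous stars with pressure $p=\rho^\gamma$ and a poloidal magnetic field. Their kinetic, magnetic and gravitational energies must satisfy $2T+E<W$. Jang, Strauss and Wu constructed such stars with $T/W$ and $E/W$ small. We prove that every pair of ratios allowed by the inequality occurs, for any prescribed mass, any $\gamma>6/5$ other than $4/3$, and a large class of current laws. The solutions consist of a core and a ring. We also obtain existence and nonexistence results for large prescribed rotation speed and magnetic coupling, and we find the exact range of masses when $\gamma=4/3$.
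\end{abstract}

\maketitle

\section{Introduction}

Rotation and magnetism both act against the gravity that holds a star together, and the virial theorem limits their combined strength \cite{CF}. Rotating magnetic stars were first constructed by Jang, Strauss and Wu \cite{JSW}, when both effects are small. Our purpose is to reach the whole range that the virial theorem allows.

The model is the steady system
\begin{equation}\label{mhd}
\begin{gathered}
\nabla\cdot(\rho v)=0,\qquad \nabla\times(v\times B)=0,\\
\rho(v\cdot\nabla)v+\nabla p=\rho\nabla U+(\nabla\times B)\times B,\\
\nabla\cdot B=0,\qquad \Delta U=-4\pi\rho ,
\end{gathered}
\end{equation}
where $U$ and $B$ vanish at infinity and $p$ vanishes on the boundary of the fluid. We take $p=\rho^\gamma$ with $\gamma>1$ and write $n=1/(\gamma-1)$. The enthalpy is then $h(\rho)=(n+1)\rho^{1/n}$. In cylindrical coordinates $(r,\theta,z)$ we set
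\[
v=\omega re_\theta,\qquad rB=\partial_z\psi\,e_r-\partial_r\psi\,e_z ,
\]
with $\omega$ constant. The inverse of $-L=-\nabla\cdot r^{-2}\nabla$ on axisymmetric functions is
\begin{equation}\label{G}
\G j(x)=\frac1{4\pi}\int_{\R^3}\frac{x_1x_1'+x_2x_2'}{|x-x'|}\,j(x')\,dx' .
\end{equation}

Let $k\in C^1(\R)$ be the current function, let $K(s)=\int_0^sk$, and let $\ep\in\R$. By a \emph{star} we mean a pair $(\rho,\psi)$ of continuous axisymmetric functions, even in $z$, such that $\rho\ge0$ is compactly supported, $\rho\not\equiv0$, and
\begin{gather}
h(\rho)-U-\tfrac12\omega^2r^2-\ep K(\psi)\ \text{ is locally constant in }\{\rho>0\},\label{bern}\\
\psi=\G\big(\ep k(\psi)\rho\big),\qquad U=|x|^{-1}*\rho .\label{pot}
\end{gather}
This is the reduction of \cite{JSW}, with the sign of $\ep$ reversed and with one constant for each component of the fluid. Every star solves \eqref{mhd} classically. Its mass is $\int\rho$, and we put
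\[
W=\frac12\int\rho U,\quad E=\frac12\int|B|^2,\quad P=\int p,\quad I=\int\rho r^2,\quad T=\frac12\omega^2I .
\]

It is shown in \cite{JSW} that for $6/5<\gamma<2$, $\gamma\ne4/3$, there are stars of prescribed mass near the spherical Lane--Emden solution when $\omega$ and $\ep$ are small. In particular $E/W$ and $T/W$ are small for those stars. Our main theorem determines exactly which values the two ratios can take. We use the condition
\begin{equation}\label{K}
k(s)\ne0\ \text{ for large } s>0,\qquad \lim_{s\to+\infty}k'(s)/k(s)=0 ,
\end{equation}
which holds, for example, for every nonzero polynomial.

\begin{theorem}\label{T1}
Let $\gamma>6/5$, $\gamma\neq4/3$, $M>0$ and $\mu,\tau\ge0$, and let $k$ satisfy \eqref{K}. There exist $\omega,\ep$ and a star of mass $M$ with
\[
E=\mu W,\qquad T=\tau W
\]
if and only if $\mu+2\tau<1$. When $0<\mu+2\tau<1$, such a star also exists in the following two cases.
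\begin{enumerate}[(a)]
\item $\gamma$ is as above, $k$ is arbitrary with $k(0)\ne0$, and $M$ is small enough.
\item $\gamma=4/3$, $k$ is a nonzero constant, and $M$ is large enough.
\end{enumerate}
\end{theorem}

We next prescribe $\omega$ and $\ep$ themselves. We call a star \emph{toroidal} if its support is a single solid torus.

\begin{theorem}\label{T2}
Suppose that $k$ has no zeros and $k'(s)/k(s)\to0$ as $|s|\to\infty$. A toroidal star with given mass $M>0$ and given $(\omega,\ep)\neq(0,0)$ exists in each of the following cases.
\begin{enumerate}[(a)]
\item $1<\gamma<4/3$ and $|\omega|+|\ep|\ge C(\gamma,M,k)$.
\item $\gamma>4/3$ and $|\omega|+|\ep|\le c(\gamma,M,k)$.
\item $\gamma=4/3$, $k$ is constant, and $M$ exceeds an absolute constant. Here there is no further condition on $(\omega,\ep)$.
\end{enumerate}
Moreover, if $\gamma>1$, $\gamma\ne4/3$, $\mu,\tau\ge0$, and $\mu+2\tau<1$ is close enough to $1$, there is a toroidal star of mass $M$ with $E=\mu W$ and $T=\tau W$.
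\end{theorem}

When $k$ has zeros, a variational argument gives every value of $\ep$. It also treats the exponent $4/3$, which is excluded in \cite{JSW}. Let $M_*$ be the common mass of the Lane--Emden stars with $\gamma=4/3$.

\begin{theorem}\label{T3}
Suppose that $k(0)\neq0$ and that $k$ has a positive and a negative zero.
\begin{enumerate}[(a)]
\item Let $\gamma>4/3$. For every $M>0$ and every $\ep\ne0$ there is $\bar\omega>0$ such that a star of mass $M$ with $B\not\equiv0$ exists for all $|\omega|<\bar\omega$.
\item Let $\gamma=4/3$. For every $M>M_*$ and every $\omega\in\R$ there is a star of mass $M$ with $B\not\equiv0$, for some $\ep$ and some current function $k(\alpha\,\cdot)$, $\alpha>0$.
\end{enumerate}
In both cases \eqref{bern} holds with a single constant.
\end{theorem}

The last result shows that restrictions of the kind made in Theorems \ref{T2}(b) and \ref{T3} are necessary.

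\begin{theorem}\label{T4}
Let $k\in C^1(\R)$ be arbitrary. If $4/3<\gamma<2$, every star of mass $M$ satisfies $|\omega|+|\ep|\inf|k|\le C(\gamma,M)$. If $\gamma=4/3$, every star with $\omega\neq0$ or $B\not\equiv0$ has mass greater than $M_*$.
\end{theorem}

For $\mu+2\tau>0$, the stars of Theorem \ref{T1} consist of a nearly spherical core and a thin ring, rotating with the same angular velocity. The ring carries most of the mass, while the two bodies have comparable gravitational energies. Their constants in \eqref{bern} may differ. If $\mu>0$, the constants can be made equal by a suitable choice of $k$, as we explain at the end of Section \ref{S2}.

We do not know which pairs $(\mu,\tau)$ in the middle of the range are attained by connected stars. For $\gamma<4/3$, a bounded set of values $(\omega,\ep)$ also remains undecided. Unlike \cite{JSW}, we treat only power laws for the pressure and do not prove continuous dependence on the parameters.

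Apart from \cite{JSW}, the closest rigorous work is that of Federbush, Luo and Smoller \cite{FLS}. They take $\omega=0$ and $k$ constant, and minimize an energy among densities confined to a cylinder ($\gamma>2$) or a ball ($\gamma>8/5$). For nonmagnetic stars, Auchmuty and Beals \cite{AB} introduced the method of minimizing in a large ball and then bounding the support, which we follow in Section \ref{S5}. Li \cite{Li} treated slow uniform rotation variationally and proved nonexistence for fast rotation. Strauss and Wu \cite{SW1,SW2} constructed local and global families of fixed mass. Jang and Makino \cite{JM} fixed the central density instead, which allows $\gamma=4/3$, and we use their form of the integral equation for the core.

Thin self-gravitating rings go back to Kowalewsky, Poincar\'e and Dyson, and Lichtenstein \cite{Lich} treated homogeneous rings rigorously. Formal expansions for polytropic rings are given in \cite{Ost,PH}. Core--ring systems \cite{BH} and strongly magnetized stars \cite{TE} have been computed numerically. Perturbing from a planar profile is also the classical way to construct thin vortex rings \cite{Fr}. In our construction $\omega^2$ is an unknown of either sign, and the virial identity determines it afterwards. For this reason only leading-order estimates are needed.

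Section \ref{S2} formulates the construction and deduces Theorems \ref{T1} and \ref{T2} from Proposition \ref{P}. That proposition is proved in Sections \ref{S3} and \ref{S4}. Theorems \ref{T3} and \ref{T4} are proved in Sections \ref{S5} and \ref{S6}.

\section{Setup and outline}\label{S2}

Note that $\gamma>6/5$ means $n<5$, and $\gamma>4/3$ means $n<3$. We speak of a \emph{generalized star} when $\omega^2$ in \eqref{bern} is replaced by any real number $\Omega$.

\begin{lemma}\label{L:vir}
Every star is a classical solution of \eqref{mhd}. Every generalized star satisfies $E=\frac12\int j\psi$, where $j=\ep k(\psi)\rho$, and
\begin{equation}\label{vir}
\Omega I+E+3P=W .
\end{equation}
\end{lemma}

\begin{proof}
Let $A=(4\pi|x|)^{-1}*(rje_\theta)$. By symmetry and \eqref{G}, $A=\psi e_\theta/r$. Hence $\nabla\cdot A=0$ and $B=-\nabla\times A$. Since $U,\psi\in C^1$, the continuous function $h(\rho)$ has bounded gradient where it is positive, so it is Lipschitz. Thus $p\in C^1$, the functions $\rho,j$ are H\"older continuous, and $U,A\in C^2$.

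We have $\nabla\times B=-rje_\theta$, which gives the formula for $E$. Also $re_\theta\times B=-\nabla\psi$, so $v\times B$ is a gradient and $(\nabla\times B)\times B=j\nabla\psi$. Differentiating \eqref{bern} yields
\[
\nabla p=\rho\nabla\big(U+\tfrac12\Omega r^2\big)+j\nabla\psi ,
\]
which is the momentum equation when $\Omega=\omega^2$. The other equations are immediate.

Now take the scalar product with $x$ and integrate. The kernels in \eqref{pot} are symmetric and homogeneous, of degree $-1$ for $U$ and of degree $1$ for $\psi$. Hence $\int\rho\,x\cdot\nabla U=-W$ and $\int j\,x\cdot\nabla\psi=E$, and \eqref{vir} follows.
\end{proof}

Since $P>0$, this proves the necessity of $\mu+2\tau<1$.

\subsection{The ansatz}
For $d=2,3$ let $w_d$ be the radial solution of
\[
-\Delta w_d=(w_d)_+^n\ \text{ in }\R^d,\qquad w_d(0)=1 .
\]
Its radial derivative is negative away from the origin. It vanishes at a finite radius $s_d$ for every $n$ if $d=2$, and for $n<5$ if $d=3$ \cite{Ch}. Let $D_d=\{|y|\le s_d+1\}\subset\R^d$. Let $X_2\subset C(D_2)$ consist of the functions even in $y_2$, and let $X_3\subset C(D_3)$ consist of the axisymmetric functions even in $y_3$. Both spaces carry the supremum norm.

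The ring has three parameters: a small $\delta>0$, a number $b\in[0,2]$, and its central enthalpy $H>0$. We define $a,R,m,\ell,\beta$ by
\begin{equation}\label{ringpar}
\begin{gathered}
4\pi(1+b)a^2H^{n-1}=(n+1)^n,\qquad R=a/\delta,\\
m=HR,\qquad \ell=\log(8/\delta),\qquad \beta=\sqrt{4\pi b}/R .
\end{gathered}
\end{equation}
If $n<5$ we may add a core. It has one parameter $t$, restricted to a fixed compact subset of $(0,\infty)$. Its scales $a_0,H_0$ are determined by
\begin{equation}\label{corepar}
4\pi a_0^2H_0^{n-1}=(n+1)^n,\qquad H_0^2a_0=tHm\ell .
\end{equation}
When there is no core, everything that refers to it is omitted.

We identify $y\in D_2$ with the circle $(r,z)=(R+ay_1,ay_2)$, and $y\in D_3$ with the point $x=a_0y$. The two regions are disjoint for small $\delta$, by \eqref{small} below. A \emph{configuration} is an element $(u,\nu,w,f,g)$ of $X_2\times\R\times X_3\times X_2\times X_3$. It defines
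\begin{equation}\label{ans}
\begin{aligned}
h(\rho)&=Hu_+, & j&=\beta f\rho &&\text{on }D_2,\\
h(\rho)&=H_0w_+, & j&=g\rho/a_0 &&\text{on }D_3,
\end{aligned}
\end{equation}
with $\rho=j=0$ elsewhere. Put $U=|x|^{-1}*\rho$, $\psi=\G j$ and $E=\frac12\int j\psi$. A subscript $*$ on a function denotes its value at $(r,z)=(R,0)$. Set
\[
\Omega=\frac{\nu H}{\delta R^2},\qquad \ep=\frac{\beta}{k(\psi_*)},\qquad \Theta=U+\tfrac12\Omega r^2+\ep K(\psi).
\]
The equations to be solved are
\begin{align}
u&=1+\frac{\Theta-\Theta_*}{H},\quad f=\frac{k(\psi)}{k(\psi_*)}\quad\text{on }D_2,\qquad \int_{D_2}uy_1\,dy=0,\label{e2}\\
w&=1+\frac{\Theta-\Theta(0)}{H_0},\quad g=a_0\ep k(\psi)\quad\text{on }D_3.\label{e3}
\end{align}
We work in one of three regimes.
\begin{enumerate}
\item[(K1)] $k$ is a nonzero constant.
\item[(K2)] $k(0)\ne0$ and $m\le\ell^{-2}$.
\item[(K3)] $k$ satisfies \eqref{K} and $m$ lies in a fixed compact subset of $(0,\infty)$. In addition, either $k$ has no zeros or $b\ge b_0$ for a fixed $b_0>0$.
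\end{enumerate}
Until the end of Section \ref{S4}, the symbols $o$, $O$ and $\asymp$ refer to $\delta\to0$. They are uniform in the configurations considered and in all the other parameters allowed by the regime.

\begin{proposition}\label{P}
In each regime there are $\delta_0>0$ and a closed convex set $\mathcal C$ of configurations such that the following holds for $\delta\le\delta_0$. On $\mathcal C$ we have $k(\psi_*)\neq0$, and in regime {\rm(K3)} we have $|k(\psi_*)|=\delta^{o(1)}$. Call an element of $\mathcal C$ satisfying \eqref{e2}--\eqref{e3} a solution.
\begin{enumerate}[(i)]
\item Every solution gives a generalized star. Its support is a solid torus, together with a topological ball if there is a core. There are $c_0,c_1,c_2>0$, depending only on $n$, such that with $W_0=c_0tHm\ell$ and $W_1=c_1Hm\ell/(1+b)^2$,
\begin{gather*}
\int\rho=\frac{(c_2+o(1))\,m}{1+b},\qquad I\asymp mR^2,\qquad E=bW_1+o(W_1),\\
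W=W_0+W_1+o(W_1),\qquad 3P=W_0+o(W_1).
\end{gather*}
Without a core, $W_0$ is replaced by $0$, and $P\asymp W/\ell$.
\item Let the parameters depend continuously on $q\in Q=\prod_i[q_i^-,q_i^+]$ and stay in the regime. Let $G_i:\mathcal C\times Q\to\R$ be continuous. Suppose that $G_i\le0$ at all solutions on one of the two faces $q_i=q_i^\pm$, and $G_i\ge0$ at all solutions on the other. Then for some $q\in Q$ there is a solution at which all the $G_i$ vanish.
\end{enumerate}
\end{proposition}

\subsection{Choice of the parameters}
By \eqref{ringpar}, $m$ is a constant multiple of $H^{(3-n)/2}\delta^{-1}(1+b)^{-1/2}$. So we may use $m$ as a parameter in place of $H$ if $n\ne3$, and in place of $\delta$ if $n=3$. In every application of Proposition \ref{P}(ii) we take
\[
q_1=m\in[M/(2c_2),\,4M/c_2],\qquad G_1=\int\rho-M .
\]
By (i), $G_1$ has the required signs when $\delta$ is small.

\begin{proof}[Proof of Theorem \ref{T1}]
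Let $\sigma=\mu+2\tau<1$. If $\sigma=0$, take the Lane--Emden star of mass $M$. Otherwise use a ring with a core, and set
\[
q_2=t,\quad G_2=3P-(1-\sigma)W,\qquad q_3=b,\quad G_3=\sigma E-\mu(W-3P).
\]
Since $W_0/W_1=c_0t(1+b)^2/c_1$, we can choose $t^\pm$ so that, for all $b\in[0,2]$, the ratio $W_0/(W_0+W_1)$ is less than $1-\sigma$ at $t^-$ and greater than $1-\sigma$ at $t^+$. Then $G_2$ has the required signs for small $\delta$.

At solutions, $G_3=(\sigma b-\mu+o(1))W_1$. If $\mu>0$, we take $b\in[\mu/2,2]$, so that $G_3$ has the required signs and (K3) applies. If $\mu=0$, we fix $b=0$. Then $\ep=0$, so we may replace $k$ by $1$, and $G_3=0$ at every solution.

For a fixed small $\delta$ we obtain a generalized star of mass $M$ with $3P=(1-\sigma)W$ and $E=\mu W$. By \eqref{vir},
\[
\Omega I=(\sigma-\mu)W=2\tau W\ge0 .
\]
So it is a star, with $\omega=\sqrt\Omega$ and $T=\tau W$.

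In case (a) we use (K2): first fix $\delta$, then take $M\le c_2/(4\ell^2)$. In case (b) we use (K1) with $H=1$, and $\delta\asymp1/M$ is small because $M$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Denote the prescribed values by $(\omega_0,\ep_0)$. The problem is invariant under $(\ep,k)\to(-\ep,-k)$ and under $(\psi,\ep,k(s))\to(-\psi,-\ep,k(-s))$. So we may assume $k>0$ and $\ep_0\ge0$. Use a ring without a core, with $q_3=b\in[0,2]$, and put
\begin{gather*}
Y_1=\frac{\ep_0^2R^2k(\psi_*)^2}{4\pi},\qquad Y_2=\frac{\omega_0^2I}{W},\qquad Z=b+\frac{\Omega I}W,\\
G_2=Y_1+Y_2-Z,\qquad G_3=b(Y_1+Y_2)-Y_1Z .
\end{gather*}
At solutions \eqref{vir} gives $Z=1+o(1)$. After decreasing $\delta_0$ we have $\frac12\le Z\le2$, so $G_3$ has the required signs. If $G_2=G_3=0$, then $b=Y_1$ and $\Omega I/W=Y_2$. These equations say that $\ep=\ep_0$ and $\Omega=\omega_0^2$. It remains to arrange the signs of $G_2$. At solutions,
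\[
Y_1+Y_2\asymp\ep_0^2R^2k(\psi_*)^2+\omega_0^2R^3/(m\ell).
\]

If $n\ne3$, take $q_2=\delta\in[\delta_1,\delta_0]$. Here $R\asymp\delta^{2/(n-3)}$ and $k(\psi_*)=\delta^{o(1)}$. In case (a), $Y_1+Y_2>2$ at $\delta_0$ when $|\omega_0|+|\ep_0|$ is large, and $Y_1+Y_2\to0$ as $\delta\to0$. In case (b), $Y_1+Y_2<\frac12$ at $\delta_0$ when $|\omega_0|+|\ep_0|$ is small, and $Y_1+Y_2\to\infty$ as $\delta\to0$. In both cases a small $\delta_1$ works.

In case (c), $\delta\le\delta_0$ because $M$ is large, and we take $q_2=H$. Since $R=m/H$, the sum $Y_1+Y_2$ tends to $\infty$ as $H\to0$ and to $0$ as $H\to\infty$. The value of the constant $k$ can be absorbed in $\ep$, so the threshold for $M$ is absolute.

For the last assertion, take $\delta\in[\delta_1,\delta_0]$, $b\in[0,2]$, and the functions $G_2,G_3$ from the proof of Theorem \ref{T1}. For $\sigma\ge\frac12$, we have $G_3\le0$ at $b=0$ and $G_3>0$ at $b=2$. Since $P/W\asymp1/\ell$, we have $G_2>0$ at $\delta_0$ if $\sigma$ is close to $1$, and $G_2<0$ at a sufficiently small $\delta_1$. We conclude by \eqref{vir} as before.
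\end{proof}

Finally, consider a star from Theorem \ref{T1} with $k=1$ and $\mu>0$. By Lemma \ref{L:pot} below, $\psi=o(m)$ on the core and $\psi\asymp m\ell$ on the ring. Add to $k$ a smooth bump supported between these two ranges. This leaves \eqref{pot} unchanged and shifts $K(\psi)$ by an arbitrary constant on the ring alone. Thus every admissible pair with $\mu>0$ is also attained, for some smooth $k$, with a single constant in \eqref{bern}.

\section{The limiting operator}\label{S3}

Let $\Phi_2=-\frac1{2\pi}\log|y|$ and $\Phi_3=\frac1{4\pi|y|}$. For $\phi$ defined on $D_d$ and extended by zero, put $\Gamma_d\phi=\Phi_d*\phi-(\Phi_d*\phi)(0)$. On $X=X_2\times\R\times X_3$ define
\[
\F(u,\nu,w)=\Big(u-1-\Gamma_2u_+^n-\nu y_1,\ \int_{D_2}uy_1\,dy,\ w-1-\Gamma_3w_+^n\Big).
\]
This map vanishes at $\xi_0=(w_2,0,w_3)$. For the three-dimensional part of the next lemma with $\gamma<2$, compare \cite{JM,SW1}.

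\begin{lemma}\label{L:lin}
$\F$ is Fr\'echet differentiable at $\xi_0$. Its derivative $\mathcal L$ is an isomorphism that differs from the identity by a compact operator.
\end{lemma}

\begin{proof}
Suppose that $|\phi|\le\chi$ on $D_d$, with $\chi$ radial. Averaging the kernel over spheres gives
\begin{equation}\label{rad}
\|\Gamma_d\phi\|_\infty\le C\int_{D_d}\frac{\chi(y)}{|y|}\,dy .
\end{equation}
Let $N=nw_d^{n-1}$ where $w_d>0$, and $N=0$ elsewhere. The radial functions
\[
\chi_\eta=\sup_{0<|s|\le\eta}\Big|\frac{(w_d+s)_+^n-(w_d)_+^n}{s}-N\Big|
\]
tend to zero almost everywhere as $\eta\to0$. They are bounded by $C(1+|w_d|^{n-1})$, which is integrable against $dy/|y|$ because $w_d'(s_d)\ne0$. By \eqref{rad} and dominated convergence, $w\mapsto\Gamma_dw_+^n$ is differentiable at $w_d$, with derivative $\phi\mapsto\Gamma_d(N\phi)$. This operator is compact, since by \eqref{rad} it is the norm limit of the operators obtained by truncating $N$. It remains to prove that $\mathcal L$ is injective.

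Suppose that $\phi=\Gamma_d(N\phi)$, and extend $\phi$ to $\R^d$ by this formula. Its spherical mean solves a homogeneous Volterra equation and therefore vanishes. Its coefficient $\phi_l(s)$ along a spherical harmonic of degree $l\ge1$ satisfies
\[
(s^{d-1}\phi_l')'=s^{d-1}\big(\Lambda_ls^{-2}-N\big)\phi_l,\qquad\Lambda_l=l(l+d-2),
\]
and is a multiple of $s^{2-d-l}$ for $s>s_d$. The function $\zeta=-w_d'>0$ satisfies the same equation with $l=1$.

If $\phi_l\not\equiv0$, we may assume that it is positive on a maximal interval $(s^-,s^+)\subset(0,\infty)$. The Wronskian $s^{d-1}(\zeta\phi_l'-\zeta'\phi_l)$ is locally absolutely continuous and tends to zero at $0$ and at $\infty$. It is therefore nonnegative at $s^-$ and nonpositive at $s^+$. On the interval its derivative is $(\Lambda_l-\Lambda_1)s^{d-3}\zeta\phi_l\ge0$. Hence $l=1$ and $\phi_1$ is a multiple of $\zeta$. By the symmetries of $X_d$, we get $\phi=0$ if $d=3$, and $\phi=c\,\partial_1w_2$ if $d=2$.

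Now suppose that $\phi=\Gamma_2(N\phi)+\nu y_1$ and $\int_{D_2}\phi y_1=0$. The function $\chi=\partial_1[(w_2)_+^n]=N\partial_1w_2$ has integral zero, and $\Phi_2*\chi=\partial_1w_2$. Hence $\int\chi\,\Gamma_2(N\phi)=\int\chi\phi$. It follows that
\[
0=\nu\int\chi y_1=-\nu\int(w_2)_+^n .
\]
So $\nu=0$ and $\phi=c\,\partial_1w_2$. Since $\int_{D_2}y_1\partial_1w_2<0$, we conclude that $c=0$.
\end{proof}

\section{Construction of the core and the ring}\label{S4}

Write $\xi=(u,\nu,w)$. By Lemma \ref{L:lin} we can fix $\eta\in(0,\frac12)$ such that $\|\xi-\xi_0\|\le\eta$ implies
\begin{equation}\label{half}
\|\xi-\xi_0-\mathcal L^{-1}\F(\xi)\|\le\tfrac12\|\xi-\xi_0\| ,
\end{equation}
and also implies $u<0$ on $\partial D_2$ and $w<0$ on $\partial D_3$. Let
\[
\mathcal C=\{\|\xi-\xi_0\|\le\eta,\ \|f-1\|\le\eta',\ \|g\|\le1\},
\]
where $\eta'\in(0,\frac12)$ will be chosen below.

\begin{lemma}\label{L:pot}
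For configurations in $\mathcal C$ we have, on $D_2$,
\begin{align}
U&=\frac H{1+b}\Big[\frac\ell{2\pi}\int u_+^n+\Phi_2*u_+^n\Big]+o(H),\label{U2}\\
\psi&=\frac{m\sqrt b}{\sqrt{4\pi}\,(1+b)}\Big[\frac{\ell-2}{2\pi}\int fu_+^n+\Phi_2*(fu_+^n)\Big]+o(m).\label{psi2}
\end{align}
On $D_3$ we have
\begin{equation}\label{on3}
U=H_0\,\Phi_3*w_+^n+o(H_0),\quad |\psi|\le CH_0a_0=o(m),\quad \Omega r^2=o(H_0).
\end{equation}
\end{lemma}

\begin{proof}
Integrating in the angle gives
\begin{equation}\label{mer}
U=2\iint\sqrt{\frac{r'}r}\,S_0\,\rho\,dr'dz',\qquad
\psi=\frac1{2\pi}\iint\sqrt{r\,r'^3}\,S_1\,j\,dr'dz' .
\end{equation}
Here $s^2=((r-r')^2+(z-z')^2)/(rr')$, and the classical expansion of the complete elliptic integrals gives, for $i=0,1$ and $s\to0$,
\begin{equation}\label{ell}
S_i=\int_0^\pi\frac{\cos (i\theta)\,d\theta}{\sqrt{s^2+2-2\cos\theta}}=\log\frac8s-2i+O(s).
\end{equation}
On the ring we have $r,r'=R(1+O(\delta))$, $s=\delta|y-y'|(1+O(\delta))$ and $\rho=Hu_+^n/(4\pi(1+b)a^2)$. So the ring contributes the main terms of \eqref{U2} and \eqref{psi2}, with errors $O(\delta\ell H)$ and $O(\delta\ell m)$.

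Let $\varkappa=H/H_0$. From \eqref{ringpar} and \eqref{corepar},
\begin{equation}\label{small}
\varkappa\asymp(\delta/\ell)^{2/(5-n)}\le \delta^{2/5},\qquad \frac{a_0}R=t\ell\varkappa^2,\qquad\frac{H_0a_0}m=t\ell\varkappa .
\end{equation}
The ring has mass $O(m)$ and $\int|j|=O(H)$. The core has density $H_0w_+^n/(4\pi a_0^2)$, mass $O(H_0a_0)$ and $\int|j|=O(H_0)$. Between the two bodies the Newtonian kernel is $O(1/R)$ and the kernel of $\G$ is $O(a_0)$.

Thus on the ring, the core contributes $O(H_0a_0/R)=o(H)$ to $U$ and $O(H_0a_0)=o(m)$ to $\psi$. On the core, the ring contributes $O(H)=o(H_0)$ to $U$ and $O(Ha_0)$ to $\psi$. The core's own contributions there are $H_0\Phi_3*w_+^n$ and $O(H_0a_0)$. Finally,
\[
|\Omega|a_0^2/H_0\le t^2\ell^2\varkappa^5/\delta\le C\ell^2\delta .\qedhere
\]
\end{proof}

\begin{lemma}\label{L:k}
In each regime, for small $\delta$ and configurations in $\mathcal C$, we have $k(\psi_*)\ne0$ and
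\begin{equation}\label{kk}
\frac{k(\psi)}{k(\psi_*)}=1+o(1)\ \text{ on }D_2,\qquad a_0|\ep|\sup_{|s|\le m}|k(s)|=o(1).
\end{equation}
In regime {\rm(K3)}, $|k(\psi_*)|=\delta^{o(1)}$.
\end{lemma}

\begin{proof}
By \eqref{small}, $a_0\beta=O(\delta^{1/2})$. This settles (K1). It also settles (K2), where $|\psi|\le Cm\ell\le C/\ell$ on $D_2$.

In regime (K3), formula \eqref{psi2} shows that on $D_2$
\[
c\sqrt b\,\ell-o(1)\le\psi\le C\ell,\qquad \operatorname{osc}\psi\le C\sqrt b+o(1).
\]
So the values of $\psi$ lie in a fixed half-line on which $k\ne0$ and on which $(\log|k|)'$ is bounded and tends to zero. Hence $\log|k(\psi_*)|=o(\ell)$. This gives the last assertion and the second part of \eqref{kk}. If $b\le1/\ell$, the oscillation of $\psi$ is $o(1)$. If $b>1/\ell$, the oscillation is bounded and $\psi\ge c\sqrt\ell-o(1)$. In either case $\log|k(\psi)|$ has oscillation $o(1)$.
\end{proof}

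\begin{proof}[Proof of Proposition \ref{P}]
Define
\begin{gather*}
\widehat\F=\Big(u-1-\frac{\Theta-\Theta_*}H,\ \int_{D_2}uy_1\,dy,\ w-1-\frac{\Theta-\Theta(0)}{H_0}\Big),\\
\mathcal T(\xi,f,g)=\Big(\xi-\mathcal L^{-1}\widehat\F,\ \frac{k(\psi)}{k(\psi_*)},\ a_0\ep k(\psi)\Big).
\end{gather*}
The solutions are exactly the fixed points of $\mathcal T$ in $\mathcal C$.

On $D_2$ we have $\frac12\Omega(r^2-R^2)=H\nu(y_1+\frac\delta2y_1^2)$. By \eqref{kk} and \eqref{psi2},
\[
\ep\big(K(\psi)-K(\psi_*)\big)=(1+o(1))\beta(\psi-\psi_*)=\frac{bH}{1+b}\Gamma_2(fu_+^n)+o(H).
\]
On $D_3$, \eqref{on3} and \eqref{kk} give $\ep K(\psi)=o(H_0)$. Together with \eqref{U2} and \eqref{on3}, these estimates show that
\begin{equation}\label{close}
\|\mathcal L^{-1}(\widehat\F-\F(\xi))\|\le C_1\|f-1\|+o(1),
\end{equation}
with $C_1$ independent of $\eta'$. Choose $\eta'$ so that $C_1\eta'\le\eta/4$. By \eqref{half}, \eqref{kk} and \eqref{close}, $\mathcal T$ maps $\mathcal C$ into itself for all $\delta\le\delta_0$, if $\delta_0$ is small.

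\emph{Proof of (ii).} After changing signs we may assume that $G_i\le0$ at solutions with $q_i=q_i^-$. Extend $\mathcal T$ to $\mathcal C\times Q$ by sending $q_i$ to the point of $[q_i^-,q_i^+]$ nearest to $q_i-G_i$. The extended map is continuous. Its range is relatively compact, because $U$ and $\psi$ are bounded in $C^1$ on $D_2$ and $D_3$ for $q\in Q$, and $\mathcal L^{-1}$ differs from the identity by a compact operator.

Schauder's theorem gives a fixed point, which is in particular a solution. If $q_i$ is interior, then $G_i=0$. If $q_i=q_i^-$, the fixed point property gives $G_i\ge0$, so again $G_i=0$. The other face is treated in the same way.

\emph{Proof of (i).} At a solution, \eqref{ans}--\eqref{e3} give $j=\ep k(\psi)\rho$ and show that $h(\rho)-\Theta$ is constant on each body. The density is continuous because $u$ and $w$ are negative on the boundaries of their domains. So we have a generalized star. By \eqref{kk}, $f=1+o(1)$ and $g=o(1)$. Then \eqref{half} and \eqref{close} give $\xi=\xi_0+o(1)$.

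Let $c_2=\frac12\int(w_2)_+^n$ and $c_1=c_2^2/(2\pi)$. The ring has mass $(c_2+o(1))m/(1+b)$, and the core has mass $o(m)$. This gives the statements about $\int\rho$ and $I$. By \eqref{U2} and \eqref{psi2}, the integrals of $\frac12\rho U$ and $\frac12j\psi$ over the ring are $W_1+o(W_1)$ and $bW_1+o(W_1)$. The integral of $p=\rho h/(n+1)$ over the ring is comparable to $Hm$.

By \eqref{on3}, the integral of $\frac12\rho U$ over the core is $(c_0+o(1))H_0^2a_0$. Here $c_0H_0^2a_0=W_0$ is the gravitational energy of the Lane--Emden star with enthalpy $H_0(w_3)_+$. That star satisfies $3P=W$ by \eqref{vir}, so the integral of $3p$ over the core is also $W_0+o(W_0)$. The integral of $|j\psi|$ over the core is at most $C\|g\|H_0^2a_0=o(W_0)$. This proves the energy formulas.

It remains to identify the support. The functions $(U-U_*)/H$ and $(\psi-\psi_*)/m$ are bounded on $D_2$. In the variable $y$ they solve equations of the form $\Delta\phi+O(\delta)\partial_1\phi=O(1)$, so they are bounded in $C^{1,1/2}$ on interior compact sets. The same bound holds for $U/H_0$ and $\psi/(H_0a_0)$ on $D_3$, by their integral formulas. Differentiating \eqref{e2} and \eqref{e3} in $y$, and using $f\to1$, $g\to0$, $\nu\to0$, we find on such sets
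\[
\nabla u=\nabla U/H+\sqrt{4\pi b}\,\nabla\psi/m+o(1),\qquad\nabla w=\nabla U/H_0+o(1).
\]
Hence $u\to w_2$ and $w\to w_3$ in $C^1$ on interior compact sets. Since $w_d'(s_d)<0$, the sets $\{u>0\}$ and $\{w>0\}$ are bounded by radial graphs when $\delta$ is small.
\end{proof}

\section{Minimization}\label{S5}

In this section we prove Theorem \ref{T3}, so $n\le3$. We use the sharp inequality
\begin{equation}\label{hls}
W\le3\Big(\frac1{M_*}\int\rho\Big)^{2/3}\int\rho^{4/3},\qquad 0\le\rho\in L^1\cap L^{4/3},
\end{equation}
in which the Lane--Emden stars with $\gamma=4/3$ give equality \cite{BCL,LY}. With H\"older's inequality it implies $W\le C(M)P^{n/3}$ for densities of mass $M$.

Let $\mathcal H$ be the completion of the axisymmetric functions in $C_c^\infty(\{r>0\})$ with respect to $E=\frac12\int r^{-2}|\nabla\psi|^2dx$. We recall some standard facts from the theory of vortex rings \cite{AF,FB}. The space $\mathcal H$ embeds in $H^1_{\rm loc}(\{r>0\})$. Truncation, and Steiner symmetrization in $z$ of nonnegative functions, preserve $\mathcal H$ and do not increase $E$. For bounded, compactly supported, axisymmetric $j$, the unique weak solution of $-L\psi=j$ in $\mathcal H$ is $\G j$.

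By symmetry we may assume $\ep k(0)>0$. Let $s_0$ be the first positive zero of $k$, and put
\[
V(s)=\ep\int_s^{s_0}k\quad\text{for }0\le s\le s_0 .
\]
Extend $V$ by zero for $s>s_0$ and by its tangent line at $0$ for $s<0$. Then $V\in C^1$ is nonnegative and nonincreasing. Define
\[
\En(\rho,\psi)=nP-W+E^\kappa+\V,\qquad \V=\int\rho V(\psi),
\]
where $\kappa=1$ if $n<3$ and $\kappa=2$ if $n=3$.

A pair is \emph{admissible} if $\psi\in\mathcal H$ and $\rho\in L^\gamma$ is nonnegative, axisymmetric, compactly supported and of mass $M$. If $n=3$ we also require
\begin{equation}\label{con}
\V\le\tfrac12M_*V(0).
\end{equation}
This constraint does not depend on $|\ep|$. The dilation $\rho_t=t^{-3}\rho(\cdot/t)$, $\psi_t=\psi(\cdot/t)$ preserves admissibility, and
\begin{equation}\label{dil}
\En(\rho_t,\psi_t)=nPt^{-3/n}-Wt^{-1}+E^\kappa t^{-\kappa}+\V .
\end{equation}

Truncate $\psi$ to $[0,s_0]$, and then symmetrize $\rho$ and $\psi$ in $z$. This preserves $P$ and $I$. It does not increase $E$, nor, by the Riesz and Hardy--Littlewood inequalities, $-W$ or $\V$. We call the resulting pairs \emph{symmetric}. They satisfy
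\begin{equation}\label{balls}
\int_{B_s(x)}\rho\le CMs/|x| ,
\end{equation}
as one sees by rotating the ball about the axis or translating it toward $z=0$.

It follows that $W$ is weakly continuous along symmetric sequences that are bounded in $L^\gamma$. Indeed, the pairs $(x,x')$ with $|x-x'|<1/s$ contribute at most $Cs^{-1/2}\|\rho\|_{4/3}^2$ by Young's inequality. Those with $|x-x'|>s$ contribute at most $M^2/s$. The remaining pairs with $|x|>s^3$ contribute at most $CM^2/s$ by \eqref{balls}. What is left has a bounded kernel of bounded support.

\begin{lemma}\label{L:coer}
Assume that $M>M_*$ if $n=3$. The infimum $e$ of $\En$ over admissible pairs is finite and negative, and $P,W,E,\V$ are bounded on $\{\En\le0\}$. If $n=3$ and $|\ep|$ is large, then \eqref{con} is strict on this set.
\end{lemma}

\begin{proof}
Let $n<3$. Take $\rho$ constant on a torus with radii $1$ and $\delta$, and let $\psi=s_0\G\rho/\min_{\operatorname{supp}\rho}\G\rho$. Then $\V=0$. By \eqref{mer} and \eqref{ell}, $W\asymp|\log\delta|$ and $E\asymp1/|\log\delta|$. So $W>E$ for small $\delta$, and \eqref{dil} is negative for large $t$. The bounds follow from $W\le CP^{n/3}$.

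Let $n=3$. A Lane--Emden density multiplied by $M/M_*$ has $W>3P$. This remains true if we remove a thin cylinder about the axis and restore the mass. Choose $\psi\in\mathcal H$ equal to $s_0$ on the support. Again $\V=0$, and \eqref{dil} is negative for large $t$.

We claim that $P$ is bounded on the admissible pairs with $3P+E^2\le W$. Otherwise there are symmetric pairs of this kind with $P_i\to\infty$. By \eqref{hls}, $E_i^2\le CP_i$. After dilation by $t=P_i$ they satisfy $P=1$, $W\ge3$ and $E\to0$. Along a subsequence, $\rho_i\rightharpoonup\rho$ in $L^{4/3}$, and $\psi_i\to0$ boundedly almost everywhere. Then \eqref{con} gives $\int\rho\le M_*/2$. But $P(\rho)\le1$ and $W(\rho)\ge3$, which contradicts \eqref{hls}.

Thus $P$, and with it $W$, $E$ and $\V$, is bounded on $\{\En\le0\}$ independently of $|\ep|$. Since $V(0)\to\infty$ as $|\ep|\to\infty$, the last assertion follows.
\end{proof}

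\begin{proof}[Proof of Theorem \ref{T3}]
If $n=3$, fix $\ep$ as in Lemma \ref{L:coer}. Let $R$ be large and $\omega^2\le R^{-3}$. Here $o(1)$ refers to $R\to\infty$, uniformly in $\omega$. We minimize $\En-T$ over admissible pairs with $\operatorname{supp}\rho\subset\overline{B_R}$.

Since $0\le T\le M/(2R)$, a symmetric minimizing sequence eventually has $\En\le e+o(1)<0$. By Lemma \ref{L:coer}, a subsequence converges weakly in $L^\gamma\times\mathcal H$, with $\psi_i$ converging boundedly almost everywhere. The terms $W,T,\V$ converge, and $P,E$ are lower semicontinuous. So there is a symmetric minimizer. It has $\En=e+o(1)$, and \eqref{con} is inactive. Its Euler--Lagrange equations are
\begin{gather}
h(\rho)=\big(U+\tfrac12\omega^2r^2-V(\psi)-\lambda\big)_+\quad\text{in }B_R,\label{EL1}\\
-\kappa E^{\kappa-1}L\psi=\ep k(\psi)\rho .\label{EL2}
\end{gather}

We first bound $\lambda$ from below. Fix $t>1$ so close to $1$ that $n(1-t^{-3/n})\ge1-t^{-1}$. By \eqref{dil} and the definition of $e$,
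\[
(1-t^{-1})(P-W)\le\En(\rho,\psi)-\En(\rho_t,\psi_t)\le o(1).
\]
Multiplying \eqref{EL1} by $\rho$ and integrating, we get
\[
\lambda M=-\En+T+E^\kappa+W-P\ge|e|-o(1).
\]
Hence $h(\rho)\le(U-\lambda_0)_+$ for large $R$, where $\lambda_0=|e|/(2M)$.

The following bounds are independent of $R$. Since $\rho$ is bounded in $L^1\cap L^{4/3}$, $U$ is bounded in $L^{12}$. So $\rho$ is bounded in $L^{12/n}$. As $12/n>3/2$, it follows that $U$, and then $\rho$, is bounded in $L^\infty$. By \eqref{balls},
\[
U(x)\le C(s/|x|)^{2/3}+M/s\quad\text{for every }s>0 .
\]
Therefore $U<\lambda_0$, and $\rho=0$, outside a fixed ball $B_{R_0}$. Fix a large $R>R_0$ and let $\bar\omega=R^{-3/2}$.

If $n<3$, then \eqref{EL2} gives \eqref{pot}. In particular $\psi$ is continuous, so by \eqref{EL1} the density is continuous and satisfies \eqref{bern}. Since $\ep k(0)\ne0$, we have $B\not\equiv0$. This proves (a).

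If $n=3$, then $E>0$ by \eqref{con}. Put $\alpha=(2E)^{-1/2}$. In the same way, $(\rho,\psi/\alpha)$ is a star with coupling $\alpha\ep$ and current function $k(\alpha\,\cdot)$. For $n=3$ the scaling $(\rho,\psi)\to(t^3\rho(tx),\psi(tx))$ maps stars to stars. It preserves the mass and the current function, and sends $(\omega,\ep)$ to $(t^{3/2}\omega,t\ep)$. Thus every $\omega$ occurs, which proves (b).
\end{proof}

\section{Bounds on the parameters}\label{S6}

\begin{proof}[Proof of Theorem \ref{T4}]
If $n=3$, then \eqref{vir} and \eqref{hls} give
\[
2T+E\le3\big((M/M_*)^{2/3}-1\big)P ,
\]
which proves the second assertion.

Let $1<n<3$. All constants below depend only on $n$ and $M$. By \eqref{vir}, each of $2T$, $E$, $3P$ is at most $W$. Since $W\le CP^{n/3}$, we get $W\le C$. We use the inequality of Badiale and Tarantello \cite{BT},
\[
\int_{\R^3}\frac{|\phi|^q}{r^{(6-q)/2}}\,dx\le C\|\nabla\phi\|_2^q,\qquad 2<q\le6,\quad\phi\in\dot H^1(\R^3),
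\]
with $\phi=U$ and $q=n+1$. Note that $\|\nabla U\|_2^2=8\pi W$. Define $t$ by $t^{5-n}W^{n-1}=c^2$, where $c>0$ is a small constant. Then $t\ge1/C$, and
\begin{equation}\label{cyl}
\int_{r<t}U^{n+1}\le CcW,\qquad \int_{r<t}\rho U\le P^{\frac n{n+1}}(CcW)^{\frac1{n+1}}\le\frac W2 .
\end{equation}

Suppose that $\omega\neq0$. By \eqref{cyl} and Sobolev's inequality,
\[
W\le\int_{r>t}\rho U\le CW^{1/2}\|\rho\|_{L^{6/5}(r>t)} .
\]
Also $\int_{r>t}\rho\le W/(\omega t)^2$. Hence H\"older's inequality gives
\[
W^{3/5}\le C\int_{r>t}\rho^{6/5}\le C\Big(\frac W{\omega^2t^2}\Big)^{1-n/5}P^{n/5}\le CW\,|\omega t|^{-2(1-n/5)} .
\]
Since $W\le C$ and $t\ge1/C$, it follows that $|\omega|\le C$.

To bound $\ep$, use the compactly supported test function
\[
\phi=\min(r^2/t^2,1)\,(U-W/M)_+\in\mathcal H .
\]
By \eqref{cyl}, $\int\rho\phi\ge2W-\frac12W-W=\frac12W$. Moreover,
\[
\int\frac{|\nabla\phi|^2}{r^2}\le\frac{CW}{t^2}+\frac{CW^{1-n}}{t^4}\int_{r<t}U^{n+1}\le CW\big(t^{-2}+t^{1-n}\big)\le CW .
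\]
If $\inf|k|>0$, then $j=\ep k(\psi)\rho$ has one sign. Therefore
\[
\tfrac12W|\ep|\inf|k|\le\Big|\int j\phi\Big|=\Big|\int\frac{\nabla\psi\cdot\nabla\phi}{r^2}\Big|\le C\sqrt{EW}\le CW .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} C. J. Amick and L. E. Fraenkel, The uniqueness of Hill's spherical vortex, \emph{Arch. Rational Mech. Anal.} 92 (1986).

\bibitem{AB} J. F. G. Auchmuty and R. Beals, Variational solutions of some nonlinear free boundary problems, \emph{Arch. Rational Mech. Anal.} 43 (1971).

\bibitem{BT} M. Badiale and G. Tarantello, A Sobolev--Hardy inequality with applications to a nonlinear elliptic equation arising in astrophysics, \emph{Arch. Ration. Mech. Anal.} 163 (2002).

\bibitem{BH} B. Basillais and J.-M. Hur\'e, Rigidly rotating, incompressible spheroid-ring systems: new bifurcations, critical rotations and degenerate states, \emph{Mon. Not. R. Astron. Soc.} 487 (2019).

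\bibitem{BCL} A. Blanchet, J. A. Carrillo and Ph. Lauren\c cot, Critical mass for a Patlak--Keller--Segel model with degenerate diffusion in higher dimensions, \emph{Calc. Var. Partial Differential Equations} 35 (2009).

\bibitem{Ch} S. Chandrasekhar, \emph{An Introduction to the Study of Stellar Structure}, University of Chicago Press, 1939.

\bibitem{CF} S. Chandrasekhar and E. Fermi, Problems of gravitational stability in the presence of a magnetic field, \emph{Astrophys. J.} 118 (1953).

\bibitem{FLS} P. Federbush, T. Luo and J. Smoller, Existence of magnetic compressible fluid stars, \emph{Arch. Ration. Mech. Anal.} 215 (2015); arXiv:1402.0265.

\bibitem{Fr} L. E. Fraenkel, On steady vortex rings of small cross-section in an ideal fluid, \emph{Proc. Roy. Soc. London A} 316 (1970).

\bibitem{FB} L. E. Fraenkel and M. S. Berger, A global theory of steady vortex rings in an ideal fluid, \emph{Acta Math.} 132 (1974).

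\bibitem{JM} J. Jang and T. Makino, On rotating axisymmetric solutions of the Euler--Poisson equations, \emph{J. Differential Equations} 266 (2019); arXiv:1712.05241.

\bibitem{JSW} J. Jang, W. A. Strauss and Y. Wu, Existence of rotating magnetic stars, \emph{Physica D} 397 (2019); arXiv:2306.12553.

\bibitem{Li} Y. Y. Li, On uniformly rotating stars, \emph{Arch. Rational Mech. Anal.} 115 (1991).

\bibitem{Lich} L. Lichtenstein, \emph{Gleichgewichtsfiguren rotierender Fl\"ussigkeiten}, Springer, 1933.

\bibitem{LY} E. H. Lieb and H.-T. Yau, The Chandrasekhar theory of stellar collapse as the limit of quantum mechanics, \emph{Comm. Math. Phys.} 112 (1987).

\bibitem{Ost} J. Ostriker, The equilibrium of self-gravitating rings, \emph{Astrophys. J.} 140 (1964).

\bibitem{PH} D. Petroff and S. Horatschek, Uniformly rotating polytropic rings in Newtonian gravity, arXiv:0802.0081.

\bibitem{SW1} W. A. Strauss and Y. Wu, Steady states of rotating stars and galaxies, \emph{SIAM J. Math. Anal.} 49 (2017); arXiv:1703.04067.

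\bibitem{SW2} W. A. Strauss and Y. Wu, Rapidly rotating stars, \emph{Comm. Math. Phys.} 368 (2019); arXiv:1804.05413.

\bibitem{TE} Y. Tomimura and Y. Eriguchi, A new numerical scheme for structures of rotating magnetic stars, \emph{Mon. Not. R. Astron. Soc.} 359 (2005).

\end{thebibliography}

\end{document}
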